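\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Representations of the rank two Racah algebra\\ from three spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}{\bf Abstract}\end{center}
The explicit representations of the special Racah algebra $sR(4)$ found by Cramp\'e, Frappat and
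Ragoucy are given a short proof, which can be checked by hand. The generators act on monomials in
the determinants of three spinors. Their entries are read from a $3\times3$ table, and the only
condition to be imposed is the characteristic equation of a numerical $2\times2$ matrix.
This yields the seven-parameter family of infinite-dimensional representations, as well as the
finite-dimensional real symmetric irreducible ones. No special function identity or recoupling
coefficient is needed.

\medskip
\textbf{MSC2020:} 16G60; 17B10; 33C80
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The Racah algebra encodes both the bispectrality of the Racah polynomials and the recoupling of
three representations of $sl_2$ \cite{GZ}. Its rank two version governs the generic superintegrable
system on the $3$-sphere \cite{KMP} and the recoupling of four representations \cite{Post}.
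The definition in arbitrary rank is due to \cite{DGVV}. A quotient, the special Racah algebra
$sR(n)$, was identified in \cite{CGPV} with the diagonal centralizer in $U(sl_2)^{\otimes n}$.

Cramp\'e, Frappat and Ragoucy \cite{CFR} constructed representations of $sR(4)$ in which $C_{12}$ and
$C_{123}$ are diagonal, $C_{23}$ and $C_{34}$ are tridiagonal and $C_{234}$ has nine diagonals.
Their Theorem 3.1 gives an infinite-dimensional family with seven parameters, and their Theorem 3.2
extracts from it finite-dimensional real symmetric irreducible representations. Their study of the
Tratnik and Griffiths polynomials rests on these two statements. They find the entries by solving
nonlinear recurrences, and prove the first theorem by substituting the result into twenty-four
relations and five Casimir conditions.

Operators of the same shape have been obtained from special functions. They appear in the Wilson
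polynomial model of \cite{KMP}, and in \cite{Iliev,BV} through the Racah operators of \cite{GI}.
A more elementary derivation of the nine-term recurrence, from contiguity relations of the Racah
polynomials, is given in \cite{CFGRVZ}. A representation in a split basis is constructed in
\cite{PB}, and a differential realization in \cite{CPV}.

\medskip

This paper proves both theorems of \cite{CFR} without substituting any matrix entry into a relation
of $sR(4)$. No result of \cite{CFR} or of the other papers above is used. In section \ref{sec:alg},
the generators of $sl_2$ are gathered in a $2\times2$ matrix, called a spin matrix, and we check
that four such matrices with mutually commuting entries realize $sR(4)$. This fact is known
\cite{DGVV,CGPV}; a short proof is included so that no computation is left to a reference.

Section \ref{sec:rep} contains the construction. The spin matrix of one spinor is split into a sum of
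two spin matrices with prescribed Casimir values. Doing this for two spinors and adding a third one
gives five spins. Their intermediate Casimir elements act on invariant monomials, with coefficients
obtained by differentiating powers. The two theorems follow by rescaling and truncating this basis
(theorems \ref{th:inf} and \ref{th:fin}). Section \ref{sec:conclu} contains some closing remarks.

The ingredients come from the classical theory of angular momentum. The splitting is a spinor form
of the Gelfand--Naimark formulas for the Lorentz algebra \cite{GMS}, and the use of a characteristic
identity for vector operators goes back to Bracken and Green \cite{BG}. The invariant monomial and its
normalization are those of the van der Waerden--Schwinger--Bargmann calculus \cite{Sch,Barg}.
For half-integer spins, our table amounts to the usual formula for the scalar product of two vector
operators \cite{Edm}. Weight-shifting operators are applied to three-point invariants in the same
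spirit in \cite{KKS}. Our contribution is to combine these ideas into a direct proof, valid for
complex parameters.

\section{Special Racah algebra $sR(4)$}\label{sec:alg}

\subsection{Definition}

We use the presentation of \cite{CFR}. There is one generator $C_I$ for each nonempty subset $I$ of
$\{1,2,3,4\}$, and juxtaposition of subsets denotes their union. The first relations are
\begin{equation}\label{eq:lin}
 [C_I,C_J]=0\quad\text{if } I\cap J=\emptyset \text{ or } I\subseteq J\,,\qquad
 C_I=\sum_{\substack{i,j\in I\\ i<j}}C_{ij}-(|I|-2)\sum_{i\in I}C_i\,.
\end{equation}
Thus every $C_I$ is a linear combination of the $C_i$, $C_{1234}$, $C_{12}$, $C_{23}$, $C_{34}$,
$C_{123}$ and $C_{234}$. For disjoint nonempty subsets $I,J,K$, set
\begin{equation*}
 P=C_{IJ}-C_I-C_J\,,\quad Q=C_{JK}-C_J-C_K\,,\quad R=C_{IK}-C_I-C_K\,,\quad F=\tfrac12[P,Q]\,.
\end{equation*}
For $I,J,K=\{i\},\{j\},\{k\}$, we write $P_{ij}$ and $F_{ijk}$ for $P$ and $F$. By \eqref{eq:lin}, we have
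$C_{IJK}=P+Q+R+C_I+C_J+C_K$, and $P+Q+R$ commutes with $P$, $Q$ and $R$. Hence the relations
$[C_{IJ},C_{JK}]=[C_{JK},C_{IK}]=[C_{IK},C_{IJ}]$ hold, and $F_{ijk}$ is antisymmetric.
The other relations of $R(4)$ are, for $i,j,k,l$ distinct,
\begin{align}
 [Q,F]&=C_{IK}C_{JK}-C_{JK}C_{IJ}+(C_J-C_K)(C_{IJK}-C_I)\nonumber\\
      &=R(Q+2C_J)-(Q+2C_K)P\,,\label{eq:R1}\\
 [P_{kl},F_{ijk}]&=P_{ik}P_{jl}-P_{il}P_{jk}\,,\label{eq:R2}\\
 [F_{ijk},F_{jkl}]&=-(F_{ijl}+F_{ikl})P_{jk}\,.\label{eq:R3}
\end{align}
The quotient $sR(4)$ is obtained by setting to zero the four elements $w_{i,j,k}$ and
$w_{12,3,4}-w_{1,3,4}-w_{2,3,4}$, where
\begin{align*}
 w_{I,J,K}={}&F^2+\tfrac12(C_{IJ}C_{IK}C_{JK}+C_{JK}C_{IK}C_{IJ})
   +(C_IC_K-C_{IJK}C_J)(C_{IJK}-C_I+C_J-C_K)\\
 &-(C_I-C_{IJK})(C_J-C_K)C_{IJ}-(C_I-C_J)(C_{IJK}-C_K)C_{JK}\\
 &-(C_{IJ}+C_{JK})C_{IK}+(C_I+C_K)(C_{IJK}+C_J)\,.
\end{align*}
(Eliminating $C_{IK}$ gives the expression displayed in \cite{CFR}.) The last line equals
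$-(P+Q+2C_J)R$. In the first two lines, all products of two of $P,Q,R$ occur symmetrized, so
they can be expanded as for commuting variables. This gives
\begin{equation}\label{eq:w}
 w_{I,J,K}=F^2+\tfrac12(PRQ+QRP)-C_IQ^2-C_JR^2-C_KP^2+4C_IC_JC_K-(P+Q+2C_J)R\,.
\end{equation}

\subsection{Spin matrices}

Consider $2\times2$ matrices with entries in an associative algebra, and identify an element of this
algebra with the corresponding multiple of the identity matrix. One has
\begin{equation*}
 L=\begin{pmatrix}h&f\\ e&-h\end{pmatrix}\,,\qquad
 L^2+L=\begin{pmatrix}h^2+h+fe&[h,f]+f\\ [e,h]+e&h^2-h+ef\end{pmatrix}\,.
\end{equation*}
Therefore $L^2+L$ is a multiple $C$ of the identity if and only if $h,e,f$ satisfy the relations of $sl_2$,
and $C$ is then the Casimir element. A traceless matrix with this property is called a
\emph{spin matrix}. Note that $\tr L^2=2C$.

Two matrices are called \emph{independent} if the entries of one commute with those of the other.
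Multilinear identities for numerical matrices remain true for pairwise independent ones. In particular,
$\{X,Y\}=XY+YX=\tr(XY)$ for $X,Y$ traceless and independent. Hence the sum of two independent spin
matrices is a spin matrix, whose Casimir element is the sum of theirs and of $\tr(XY)$.

\begin{prop}\label{pr:spin}
Let $L_1,\dots,L_4$ be pairwise independent spin matrices. The Casimir elements $C_I$ of the matrices
$L_I=\sum_{i\in I}L_i$ satisfy the relations of $sR(4)$.
\end{prop}

\begin{proof}
Relations \eqref{eq:lin} follow from the previous remarks, since $C_I$ commutes with the entries of $L_I$
and of $L_j$, $j\notin I$. Put $X,Y,Z=L_I,L_J,L_K$, so that $P=\{X,Y\}$, $Q=\{Y,Z\}$ and $R=\{X,Z\}$.
These commute with $Z$, $X$ and $Y$ respectively. We have $[P,Y]=[X,Y^2]=[Y,X]$, and similarly for the other
pairs. Thus
\begin{equation}\label{eq:F}
 2F=[P,\{Y,Z\}]=\tr\big([Y,X]Z\big)=\tr\big([Z,Y]X\big)=\tr\big([X,Z]Y\big)\,.
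\end{equation}

\emph{Relation \eqref{eq:R1}.} For $G=[Z,Y]$, one has $[Q,G]=[G,Y]+[G,Z]$. Now
\begin{equation*}
 [G,Y]=2\{Z,Y^2\}-\{Q,Y\}=4C_JZ-2Q-\{Q,Y\}\,,
\end{equation*}
and $-[G,Z]$ is given by the same formula with $Y,J$ and $Z,K$ exchanged. Multiplying by $X$ and taking the
trace gives $2[Q,F]=4C_JR-4C_KP+\{Q,R-P\}$. This is \eqref{eq:R1}, because $Q$ commutes with $P+R$.

\emph{Relation \eqref{eq:R2}.} By \eqref{eq:F}, $2[P_{kl},F_{ijk}]=\tr([L_j,L_i][L_k,L_l])$.
This equals $2P_{ik}P_{jl}-2P_{il}P_{jk}$ by the Lagrange identity for the product of two cross products.

\emph{Relation \eqref{eq:R3}.} As in \cite{CGPV,PB}, we use the Jacobi identity. Writing
$2F_{jkl}=[P_{jk},P_{kl}]$ and applying \eqref{eq:R1} and \eqref{eq:R2}, we get
\begin{equation*}
 [F_{ijk},F_{jkl}]=F_{jkl}P_{ij}-F_{ijk}P_{jl}-F_{ikl}(P_{jk}+2C_j)\,.
\end{equation*}
An alternating $4$-linear map on the $3$-dimensional space of traceless matrices vanishes, so
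$F_{jkl}L_i-F_{ikl}L_j+F_{ijl}L_k-F_{ijk}L_l=0$. Multiply this on the right by $L_j$ and take the trace:
$F_{jkl}P_{ij}-2F_{ikl}C_j-F_{ijk}P_{jl}=-F_{ijl}P_{jk}$. Relation \eqref{eq:R3} follows.

\emph{Vanishing of every $w_{I,J,K}$.} Consider the traceless matrices $H=[X,Z]$ and $S=PZ-QX$.
We have $\{Y,H\}=2F$ and $[Y,H]=\{P,Z\}-\{X,Q\}=2S$, that is $YH=F+S$ and $HY=F-S$. The trace of
$(F-S)(F+S)=HY^2H=C_JH^2-(F-S)H$ reads
\begin{equation*}
 2F^2=\tr S^2+C_J\tr H^2+\tr(SH)\,.
\end{equation*}
One has $\tr(X^2Z)=-R$ and $\tr(XZX)=\tr((R-ZX)X)=R$, and likewise with $X$ and $Z$ exchanged.
Using also $H^2=R^2-2XZ^2X-2ZX^2Z$, we find
\begin{gather*}
 \tr S^2=2C_KP^2+2C_IQ^2-PRQ-QRP\,,\\
 \tr H^2=2R^2+4R-8C_IC_K\,,\qquad \tr(SH)=2(P+Q)R\,.
\end{gather*}
Hence \eqref{eq:w} vanishes.
\end{proof}

\section{Representation theory of $sR(4)$}\label{sec:rep}

Let $j_0,\dots,j_4$ be complex numbers (the $j^{(i)}$ of \cite{CFR}). We set $\mu(z)=z(z+1)$ and
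$\mu_i=\mu(j_i)$. In all the representations below, $C_i$ acts as $\mu_i$ and $C_{1234}$ as $\mu_0$.

\subsection{Splitting of a spin matrix}

A spinor is a column $\xi=(\xi_1,\xi_2)^t$ of two variables. With $\partial_r=\partial/\partial\xi_r$,
introduce two rows, a column and the Euler operator:
\begin{equation*}
 \bar\xi=(\xi_2,-\xi_1)\,,\qquad \partial=(\partial_1,\partial_2)\,,\qquad
 \bar\partial=(\partial_2,-\partial_1)^t\,,\qquad s=\tfrac12(\xi_1\partial_1+\xi_2\partial_2)\,.
\end{equation*}
Their matrix products, understood as compositions of operators, satisfy
\begin{equation}\label{eq:osc}
 \bar\xi\xi=\partial\bar\partial=0\,,\qquad \bar\xi\bar\partial=2s\,,\qquad \partial\xi=2s+2\,,\qquad
 \xi\partial+\bar\partial\bar\xi=2s+1\,.
\end{equation}
They act on holomorphic functions on a fixed open ball, possibly depending on further variables. We say that
a function has \emph{spin} $a$ if it is an eigenvector of $s$ for the eigenvalue $a$, and we denote this
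eigenspace by $\cE_a$. The entries of the traceless matrices
\begin{equation*}
 T^+=\xi\bar\xi\,,\qquad T^0=s-\xi\partial=\bar\partial\bar\xi-s-1\,,\qquad T^-=\bar\partial\partial
\end{equation*}
shift the spin by $+1$, $0$ and $-1$. Since $(\xi\partial)^2=(2s+1)\xi\partial$, the matrix $T^0$ is a spin
matrix with Casimir element $\mu(s)$. Its entries generate the action of $SL_2$ on $\xi$. Under
$\xi\mapsto g\xi$, the operator $s$ is invariant and each $T^\eps$ becomes $gT^\eps g^{-1}$.

Let us define
\begin{equation*}
 \Delta_{12}(a)=-\frac{(a+j_1+j_2+1)(a-j_1-j_2-1)(a+j_1-j_2)(a-j_1+j_2)}{4a^2(4a^2-1)}\,.
\end{equation*}

\begin{lemm}\label{lem:split}
Suppose $2a_{12}\notin\ZZ$. Let $k^+,k^0,k^-$ be functions on $a_{12}+\ZZ$ such that
\begin{equation}\label{eq:k}
 k^0(a)=\frac{\mu(a)+\mu_1-\mu_2}{2\mu(a)}\,,\qquad k^+(a-1)\,k^-(a)=\Delta_{12}(a)\,.
\end{equation}
Then, on $\cE=\bigoplus_{a\in a_{12}+\ZZ}\cE_a$,
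\begin{equation*}
 L_1=T^+k^+(s)+T^0k^0(s)+T^-k^-(s)\qquad\text{and}\qquad L_2=T^0-L_1
\end{equation*}
are independent spin matrices with Casimir elements $\mu_1$ and $\mu_2$.
\end{lemm}

\begin{proof}
Let $U$ be the matrix with columns $\bar\partial,\xi$ and $V$ the matrix with rows $\bar\xi,\partial$.
By \eqref{eq:osc}, $UV=2s+1$ and $VU=\operatorname{diag}(2s,2s+2)$. So $U$ is a bijection from
$\cE_{a+1/2}\oplus\cE_{a-1/2}$ to $\cE_a\oplus\cE_a$, with inverse $V/(2a+1)$.
Let $M$ act on each $\cE_{a-1/2}\oplus\cE_{a-1/2}$ by the numerical matrix
\begin{equation*}
 M_a=\begin{pmatrix}(a-1)k^0(a-1)&(2a+1)k^-(a)\\ (2a-1)k^+(a-1)&-(a+1)k^0(a)\end{pmatrix}\,.
\end{equation*}
On $\cE_a\oplus\cE_a$, the product $UMU^{-1}$ involves the first column of $M_{a+1}$ and the second
column of $M_a$. It equals
\begin{equation*}
 k^+(a)\,\xi\bar\xi+k^0(a)\,\frac{a\,\bar\partial\bar\xi-(a+1)\,\xi\partial}{2a+1}
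 +k^-(a)\,\bar\partial\partial=L_1\,.
\end{equation*}
The diagonal entries of $M_a+\frac12$ are $\theta$ and $-\theta$, where $\theta=(a^2+\mu_1-\mu_2)/(2a)$.
We have $2a\big(\theta\pm(j_1+\frac12)\big)=\big(a\pm(j_1+\frac12)\big)^2-(j_2+\frac12)^2$, so
\eqref{eq:k} says that the product of the two other entries is $(j_1+\frac12)^2-\theta^2$.
Therefore $(M_a+\frac12)^2=(j_1+\frac12)^2$, and $L_1^2+L_1=\mu_1$.

The coefficients $-k^+$, $1-k^0$, $-k^-$ of $L_2$ satisfy \eqref{eq:k} with $j_1$ and $j_2$ exchanged,
so $L_2^2+L_2=\mu_2$. Finally, $L_1$ transforms under $SL_2$ as $T^0$ does, and it is itself a spin matrix.
Hence an entry of $T^0$ and the corresponding entry of $L_1$ have the same commutators with all the entries
of $L_1$. This means that $T^0-L_1$ and $L_1$ are independent.
\end{proof}

\subsection{Action on the invariant monomials}

Take three spinors $\xi,\eta,\zeta$, and write $\br{\xi\eta}=\bar\xi\eta=-\br{\eta\xi}$. We work on a ball
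of $\CC^6$ where $\br{\xi\eta}$, $\br{\xi\zeta}$ and $\br{\eta\zeta}$ do not vanish, and fix their logarithms.
Suppose $2a_{12},2a_{123}\notin\ZZ$. Let $\cH$ be spanned by the functions of spins $a,b,j_3$ in
$\xi,\eta,\zeta$, with $a\in a_{12}+\ZZ$ and $b\in a_{123}+\ZZ$.

Lemma \ref{lem:split} gives $T^0_\xi=L_1+L_2$. Applied to $\eta$, with $j_0,j_4$ in place of $j_1,j_2$,
it gives $T^0_\eta=L_0+L_4$, where $L_0=\sum_\eps T^\eps_\eta\,\ell^\eps(s_\eta)$ and
\begin{equation}\label{eq:l}
 \ell^0(b)=\frac{\mu(b)+\mu_0-\mu_4}{2\mu(b)}\,,\qquad \ell^+(b-1)\,\ell^-(b)=\Delta_{04}(b)\,.
\end{equation}
With $L_3=T^0_\zeta$, we have on $\cH$ five pairwise independent spin matrices $L_i$, with Casimir
elements $\mu_i$. By proposition \ref{pr:spin}, $sR(4)$ acts on $\cH$. We now set
\begin{equation}\label{eq:exp}
 \alpha=a+b-j_3\,,\qquad \beta=a-b+j_3\,,\qquad \gamma=b-a+j_3\,,\qquad \delta=a+b+j_3+1\,,
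\end{equation}
and consider the $SL_2$-invariant monomial of spins $a,b,j_3$:
\begin{equation*}
 m_{a,b}=\br{\xi\eta}^\alpha\br{\xi\zeta}^\beta\br{\eta\zeta}^\gamma\,.
\end{equation*}

\begin{prop}\label{pr:main}
The $m_{a,b}$, for $a\in a_{12}+\ZZ$ and $b\in a_{123}+\ZZ$, form a basis of a representation of $sR(4)$.
In this representation $C_i=\mu_i$, $C_{1234}=\mu_0$ and
\begin{equation}\label{eq:action}
\begin{aligned}
 C_{12}\,m_{a,b}&=\mu(a)\,m_{a,b}\,,\qquad C_{123}\,m_{a,b}=\mu(b)\,m_{a,b}\,,\\
 C_{23}\,m_{a,b}&=(\mu_1+\mu(b))\,m_{a,b}+\textstyle\sum_{\eps}k^\eps(a)\,\tau^{\eps0}\,m_{a+\eps,b}\,,\\
 C_{34}\,m_{a,b}&=(\mu_0+\mu(a))\,m_{a,b}+\textstyle\sum_{\eps'}\ell^{\eps'}(b)\,\tau^{0\eps'}\,m_{a,b+\eps'}\,,\\
 C_{234}\,m_{a,b}&=(\mu_0+\mu_1)\,m_{a,b}
   +\textstyle\sum_{\eps,\eps'}k^\eps(a)\,\ell^{\eps'}(b)\,\tau^{\eps\eps'}\,m_{a+\eps,b+\eps'}\,,
\end{aligned}
\end{equation}
where $\eps$ (rows) and $\eps'$ (columns) run over $+1,0,-1$, in this order, and
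\begin{equation}\label{eq:tau}
 (\tau^{\eps\eps'})=\begin{pmatrix}
 -1&-\gamma&\gamma(\gamma-1)\\
 \beta&\mu_3-\mu(a)-\mu(b)&\alpha\gamma\delta\\
 \beta(\beta-1)&-\alpha\beta\delta&-\alpha(\alpha-1)\delta(\delta-1)
 \end{pmatrix}\,.
\end{equation}
\end{prop}

\begin{proof}
Since $m=m_{a,b}$ is invariant, it is annihilated by the entries of $L_0+\dots+L_4$. For complementary
subsets $I,J$ of $\{0,\dots,4\}$, this gives
$\tr(L_I^2)m=-\tr(L_IL_J)m=\tr(L_J^2)m$, that is $C_Im=C_Jm$. Thus, acting on $m$, we have $C_{12}=\mu(a)$,
$C_{123}=C_{04}=\mu(b)$, $C_{1234}=\mu_0$ and
\begin{align*}
 C_{23}&=C_{014}=\mu_1+\mu(b)+\tr(L_1T^0_\eta)\,,&
 C_{34}&=C_{012}=\mu_0+\mu(a)+\tr(T^0_\xi L_0)\,,\\
 C_{234}&=C_{01}=\mu_0+\mu_1+\tr(L_1L_0)\,,&
 \mu_3&=C_{0124}=\mu(a)+\mu(b)+\tr(T^0_\xi T^0_\eta)\,.
\end{align*}
It remains to prove that $\tr(T^\eps_\xi T^{\eps'}_\eta)\,m_{a,b}=\tau^{\eps\eps'}m_{a+\eps,b+\eps'}$, and the
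case $\eps=\eps'=0$ has just been obtained. Introduce the polarization operators
$D=\bar\xi\bar\partial_\eta=\partial_\eta\xi$ and $D'=\bar\eta\bar\partial_\xi=\partial_\xi\eta$, and Cayley's
operator $\Omega=\partial_\eta\bar\partial_\xi=-\partial_\xi\bar\partial_\eta$. They satisfy
\begin{equation}\label{eq:four}
\begin{aligned}
 \br{\xi\eta}\,m_{a,b}&=m_{a+\frac12,b+\frac12}\,,&\qquad D\,m_{a,b}&=\gamma\,m_{a+\frac12,b-\frac12}\,,\\
 D'\,m_{a,b}&=\beta\,m_{a-\frac12,b+\frac12}\,,&\qquad \Omega\,m_{a,b}&=\alpha\delta\,m_{a-\frac12,b-\frac12}\,.
\end{aligned}
\end{equation}
The first three formulas are immediate: for instance, the derivation $D$ replaces $\eta$ by $\xi$.
For the fourth, multiply the last identity of \eqref{eq:osc} by $\bar\eta$ on the left and by
$\bar\partial_\eta$ on the right. This gives $\br{\xi\eta}\Omega=(2s_\xi+1)2s_\eta-D'D$, which acts on
$m_{a,b}$ as $(\alpha+\beta+1)(\alpha+\gamma)-\gamma(\beta+1)=\alpha\delta$.

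Each of $T^+$, $T^-$ and $T^0-s$ is a column times a row, so the eight remaining traces factorize:
\begin{equation*}
 \Big(\tr(T^\eps_\xi T^{\eps'}_\eta)\Big)=\begin{pmatrix}
 -\br{\xi\eta}^2&-\br{\xi\eta}D&D^2\\
 \br{\xi\eta}D'&*&D\,\Omega\\
 D'^2&-D'\Omega&-\Omega^2\end{pmatrix}\,.
\end{equation*}
Together with \eqref{eq:four}, this is \eqref{eq:tau}. The span of the $m_{a,b}$ is therefore a submodule of
$\cH$. These monomials are linearly independent, having distinct spins.
\end{proof}

\subsection{Infinite-dimensional representations}

We now state \cite[Theorem 3.1]{CFR}. For $n,p\in\ZZ$, put $a=n+a_{12}$ and $b=p+a_{123}$, and keep the
notations $k^0$, $\ell^0$ and \eqref{eq:exp}. Consider the operators
\begin{equation}\label{eq:shape}
\begin{aligned}
 C_{12}\ket{n,p}={}&\mu(a)\ket{n,p}\,,\qquad C_{123}\ket{n,p}=\mu(b)\ket{n,p}\,,\\
 C_{23}\ket{n,p}={}&\psi^{+0}_{n+1,p}\ket{n+1,p}+\psi^{00}_{n,p}\ket{n,p}+\psi^{-0}_{n,p}\ket{n-1,p}\,,\\
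 C_{34}\ket{n,p}={}&\rho^{0+}_{n,p+1}\ket{n,p+1}+\rho^{00}_{n,p}\ket{n,p}+\rho^{0-}_{n,p}\ket{n,p-1}\,,\\
 C_{234}\ket{n,p}={}&\textstyle\sum_{\eps,\eps'}
   \varphi^{\eps\eps'}_{\max(n,n+\eps),\,\max(p,p+\eps')}\ket{n+\eps,p+\eps'}\,.
\end{aligned}
\end{equation}
Define
\begin{equation*}
 \cQ(z)=\frac{(z-j_1+j_2)(z+j_1+j_2+1)(z-j_3+b)(z-j_3-b-1)}{2z(2z-1)}\,,
\end{equation*}
and let $\widehat\cQ$ be obtained from $\cQ$ by replacing $j_1,j_2,b$ by $j_0,j_4,a$. The conditions of
\cite{CFR} on the entries are
\begin{gather}
 \psi^{+0}_{n,p}\psi^{-0}_{n,p}=\cQ(a)\cQ(-a)\,,\qquad
 \rho^{0+}_{n,p}\rho^{0-}_{n,p}=\widehat\cQ(b)\widehat\cQ(-b)\,,\label{eq:c1}\\
 \psi^{00}_{n,p}=\mu(j_2-j_3)-\cQ(a+1)-\cQ(-a)\,,\qquad
 \rho^{00}_{n,p}=\mu(j_4-j_3)-\widehat\cQ(b+1)-\widehat\cQ(-b)\,,\label{eq:c2}\\
 \frac{\psi^{+0}_{n,p-1}\,\rho^{0+}_{n,p}}{\psi^{+0}_{n,p}\,\rho^{0+}_{n-1,p}}
   =\frac{(\beta+1)\gamma}{\beta(\gamma+1)}\,,\label{eq:c3}\\
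 \varphi^{\pm0}_{n,p}=\ell^0(b)\psi^{\pm0}_{n,p}\,,\quad \varphi^{0\pm}_{n,p}=k^0(a)\rho^{0\pm}_{n,p}\,,\quad
 \varphi^{00}_{n,p}=\mu_0+\mu_1+k^0(a)\big(\rho^{00}_{n,p}-\mu_0-\mu(a)\big)\,,\label{eq:c4}\\
 \varphi^{\pm\pm}_{n,p}=\frac{\psi^{\pm0}_{n,p}\,\rho^{0\pm}_{n-1,p}}{\beta(\gamma+1)}\,,\qquad
 \varphi^{\pm\mp}_{n,p}=-\frac{\psi^{\pm0}_{n,p}\,\rho^{0\mp}_{n,p}}{\alpha\delta}\,.\label{eq:c5}
\end{gather}
They are meaningful when no denominator vanishes, that is when $2a_{12}$, $2a_{123}$ and
$a_{12}\pm a_{123}\pm j_3$ are not integers, and all the $\psi^{+0}_{n,p}$ and $\rho^{0+}_{n,p}$ are nonzero.

\begin{theo}\label{th:inf}
Whenever \eqref{eq:c1}--\eqref{eq:c5} hold for all $n,p\in\ZZ$, the operators \eqref{eq:shape}, with
$C_i=\mu_i$ and $C_{1234}=\mu_0$, define a representation of $sR(4)$.
\end{theo}

\begin{proof}
Take $k^+=\ell^+=1$ and $\ket{n,p}=m_{a,b}$ in proposition \ref{pr:main}. This representation has the
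form \eqref{eq:shape}, with
\begin{align*}
 \psi^{+0}_{n,p}&=-(\gamma+1)\,,& \psi^{-0}_{n,p}&=-\Delta_{12}(a)\,\alpha\beta\delta\,,\\
 \rho^{0+}_{n,p}&=\beta+1\,,& \rho^{0-}_{n,p}&=\Delta_{04}(b)\,\alpha\gamma\delta\,,\\
 \varphi^{++}_{n,p}&=-1\,,& \varphi^{--}_{n,p}&=-\Delta_{12}(a)\Delta_{04}(b)\,\alpha(\alpha-1)\delta(\delta-1)\,,\\
 \varphi^{+-}_{n,p}&=\Delta_{04}(b)\,\gamma(\gamma+1)\,,& \varphi^{-+}_{n,p}&=\Delta_{12}(a)\,\beta(\beta+1)\,.
\end{align*}
Conditions \eqref{eq:c1}, \eqref{eq:c3} and \eqref{eq:c5} hold factor by factor, and \eqref{eq:c4} is
visible on \eqref{eq:action}. In \eqref{eq:c2}, the poles of $\cQ(a+1)$ and $\cQ(-a)$ at $a=-\frac12$ cancel,
and the partial fraction expansion in $a$ of the first expression is
\begin{equation*}
 \frac{\mu_1+\mu_2+\mu_3+\mu(b)-\mu(a)}{2}+\frac{(\mu_1-\mu_2)(\mu_3-\mu(b))}{2\mu(a)}
 =\mu_1+\mu(b)+k^0(a)\tau^{00}\,,
\end{equation*}
as required. The same holds for $\rho^{00}$ by symmetry.

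Consider now any solution of \eqref{eq:c1}--\eqref{eq:c5}. Attach to the edges $(n-1,p)\to(n,p)$ and
$(n,p-1)\to(n,p)$ of $\ZZ^2$ the quotients of its entries $\psi^{+0}_{n,p}$ and $\rho^{0+}_{n,p}$ by those above.
By \eqref{eq:c3}, the products of these numbers along the two paths from $(n-1,p-1)$ to $(n,p)$ agree.
They are therefore of the form $g(\text{end})/g(\text{start})$ for a nowhere vanishing function $g$ on $\ZZ^2$.
After conjugation by the diagonal matrix $g$, our representation has the prescribed $\psi^{+0}$ and
$\rho^{0+}$. It still satisfies all the conditions, since each off-diagonal entry $\varphi$ is expressed
by a product along a path with the same endpoints. As the conditions determine all the entries from
$\psi^{+0}$ and $\rho^{0+}$, it coincides with the given solution.
\end{proof}

\subsection{Finite-dimensional symmetric irreducible representations}

Let $N$ be a positive integer and assume that the parameters are real, with
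\begin{equation}\label{eq:ineq}
 j_0,\,j_1,\,j_2,\,j_4\geq N/2\,,\qquad j_3=j_0+j_1+j_2+j_4-N\,.
\end{equation}
This covers the hypotheses of \cite[Theorem 3.2]{CFR}, which amount to $j_1\geq j_2\geq j_4\geq N/2$ and
$j_0\geq j_4$. In this subsection, the spins are labeled by $a=j_1+j_2-n$ and $b=j_0+j_4-p$, so that
\begin{equation*}
 \alpha=N-n-p\,,\quad \beta=2j_1+2j_2-N-n+p\,,\quad \gamma=2j_0+2j_4-N+n-p\,,\quad \delta=\alpha+2j_3+1\,.
\end{equation*}
On the triangle $n,p\geq0$, $n+p\leq N$, we have $a,b,\alpha\geq0$, $\beta\geq2p$, $\gamma\geq2n$ and $\delta>0$.
Let $A_n$ be a square root of
\begin{equation*}
 \Delta_{12}(a+1)=\frac{n(2j_1+1-n)(2j_2+1-n)(2j_1+2j_2+2-n)}
 {(2j_1+2j_2+2-2n)^2(2j_1+2j_2+1-2n)(2j_1+2j_2+3-2n)}\,.
\end{equation*}
Then $A_0=0$, and we can take $A_n>0$ for $1\leq n\leq N$. Define $B_p$ in the same way from
$\Delta_{04}(b+1)$.

\paragraph{Finite-dimensional representations.}
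Suppose first that $2(j_1+j_2)$ and $2(j_0+j_4)$ are not integers. Apply proposition \ref{pr:main} with
\begin{equation*}
 k^+(a)=k^-(a+1)=-A_n\,,\qquad \ell^+(b)=\ell^-(b+1)=B_p\,.
\end{equation*}
The conditions $n,p\geq0$ are preserved by \eqref{eq:action}, because $A_0=B_0=0$. So is the condition
$\alpha\geq0$: the entries of \eqref{eq:tau} which lower $\alpha$ by one contain the factor $\alpha$, and the entry
which lowers it by two contains $\alpha(\alpha-1)$. The monomials of the triangle thus span a
representation $\cF_N$ of dimension $\binom{N+2}{2}$.

\paragraph{Real symmetric representations.}
Take as basis of $\cF_N$ the vectors
\begin{equation*}
 \ket{n,p}=m_{a,b}/\nu_{a,b}\,,\qquad
 \nu_{a,b}=\sqrt{\Gamma(\alpha+1)\Gamma(\beta+1)\Gamma(\gamma+1)\Gamma(\delta+1)}\,.
\end{equation*}
For a step inside the triangle and for the reverse step, \eqref{eq:tau} gives the following coefficients.
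\begin{equation*}
\begin{array}{c|c|c|c}
 \text{step of }(a,b)&\text{step of }(\alpha,\beta,\gamma,\delta)&\text{forward}&\text{backward}\\ \hline
 (1,0)&(1,1,-1,1)&-\gamma&-(\alpha+1)(\beta+1)(\delta+1)\\
 (0,1)&(1,-1,1,1)&\beta&(\alpha+1)(\gamma+1)(\delta+1)\\
 (1,1)&(2,0,0,2)&-1&-(\alpha+1)(\alpha+2)(\delta+1)(\delta+2)\\
 (1,-1)&(0,2,-2,0)&\gamma(\gamma-1)&(\beta+1)(\beta+2)
\end{array}
\end{equation*}
In each line, the quotient of the backward by the forward coefficient is
$\nu^2_{\text{end}}/\nu^2_{\text{start}}$. In the new basis, both are therefore replaced by their geometric mean,
taken with their common sign. The factors $k$ and $\ell$ are the same in both directions, so all the
generators are real symmetric. Their off-diagonal entries are, up to transposition,
\begin{equation}\label{eq:off}
\begin{aligned}
 \psi_{n,p}&=\bra{n-1,p}C_{23}\ket{n,p}=A_n\sqrt{(\alpha+1)(\beta+1)\gamma(\delta+1)}\,,\\
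 \rho_{n,p}&=\bra{n,p-1}C_{34}\ket{n,p}=B_p\sqrt{(\alpha+1)\beta(\gamma+1)(\delta+1)}\,,\\
 \varphi^H_{n,p}&=\bra{n-1,p}C_{234}\ket{n,p}=\ell^0(b)\,\psi_{n,p}\,,\\
 \varphi^V_{n,p}&=\bra{n,p-1}C_{234}\ket{n,p}=k^0(a)\,\rho_{n,p}\,,\\
 \varphi^D_{n,p}&=\bra{n-1,p-1}C_{234}\ket{n,p}=A_nB_p\sqrt{(\alpha+1)(\alpha+2)(\delta+1)(\delta+2)}\,,\\
 \varphi^A_{n,p}&=\bra{n-1,p}C_{234}\ket{n,p-1}=-A_nB_p\sqrt{\beta(\beta+1)\gamma(\gamma+1)}\,,
\end{aligned}
\end{equation}
where both vectors belong to the triangle and $a,b,\alpha,\beta,\gamma,\delta$ are evaluated at $(n,p)$.
The diagonal entries are unchanged:
\begin{equation}\label{eq:diag}
\begin{gathered}
 \psi^{00}_{n,p}=\mu_1+\mu(b)+k^0(a)\tau^{00}\,,\qquad \rho^{00}_{n,p}=\mu_0+\mu(a)+\ell^0(b)\tau^{00}\,,\\
 \varphi^{00}_{n,p}=\mu_0+\mu_1+k^0(a)\ell^0(b)\tau^{00}\,.
\end{gathered}
\end{equation}

\paragraph{Remaining values of the parameters.}
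These entries are continuous on the whole region \eqref{eq:ineq}. Indeed, the denominators of $A_n$ and $B_p$ do
not vanish there, and $k^0(a)$ is singular only if $a=0$. This requires $(n,p)=(N,0)$ and $j_1=j_2=N/2$.
At the vertex $(N,0)$, one has $j_3=a+b$ and $\tau^{00}=2ab$, and $k^0(a)$ occurs only through the continuous
expression
\begin{equation}\label{eq:corner}
 k^0(a)\tau^{00}=\frac{b\,(\mu(a)+\mu_1-\mu_2)}{a+1}\,.
\end{equation}
The same applies to $\ell^0(b)$ at the vertex $(0,N)$. The relations of $sR(4)$ hold on a dense subset of the
region, hence everywhere on it.

\paragraph{Irreducibility.}
Since $a,b\geq0$, the pairs $(\mu(a),\mu(b))$ are distinct. An invariant subspace of $\cF_N$ is thus spanned by
basis vectors. The entries $\psi_{n,p}$ and $\rho_{n,p}$ are positive on all the horizontal and vertical edges of the
triangle, and these edges connect its points. So this subspace is $0$ or $\cF_N$.

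\paragraph{Summary of the results.} We have proved the following statement.

\begin{theo}\label{th:fin}
Under the assumptions \eqref{eq:ineq}, the scalars $C_i=\mu_i$ and $C_{1234}=\mu_0$, the diagonal matrices
\begin{equation*}
 C_{12}\ket{n,p}=\mu(j_1+j_2-n)\ket{n,p}\,,\qquad C_{123}\ket{n,p}=\mu(j_0+j_4-p)\ket{n,p}\,,
\end{equation*}
and the symmetric matrices $C_{23}$, $C_{34}$, $C_{234}$ with entries \eqref{eq:off} and \eqref{eq:diag} define a
real symmetric irreducible representation of $sR(4)$ on the span of the $\ket{n,p}$, $n,p\geq0$, $n+p\leq N$.
The removable singularities of \eqref{eq:diag} are understood as in \eqref{eq:corner}.
\end{theo}

This contains \cite[Theorem 3.2]{CFR}. The entries \eqref{eq:off} are those of appendix B of that paper, where the
sign functions in $\varphi^D$ and $\varphi^A$ take the values $+1$ and $-1$. The spins are labeled there by
$-a-1$ and $-b-1$, which leaves $\mu$ and \eqref{eq:diag} unchanged. The eigenvalues of $C_{12}$ and $C_{123}$ are
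misprinted in the statement of that theorem in the arXiv version; the values above are those derived in its
section 3.3.

\section{Conclusion}\label{sec:conclu}

The two representation theorems of \cite{CFR} have been reduced to the $2\times2$ matrix $M_a$ and the four
formulas \eqref{eq:four}. We end with two remarks.

\paragraph{Origin of the formulas.}
The nine diagonals of $C_{234}$ come from the scalar product of two vector operators, each having three
components. This explains why every off-diagonal entry is a product of a factor attached to $(j_1,j_2,a)$, a
factor attached to $(j_0,j_4,b)$ and a factor attached to $(a,b,j_3)$. The restriction on
$a_{12}\pm a_{123}\pm j_3$ in theorem \ref{th:inf} is only due to the form of \eqref{eq:c3} and \eqref{eq:c5};
it is absent from proposition \ref{pr:main}.

\paragraph{Transition matrices.}
The later sections of \cite{CFR} twist these representations by automorphisms and express the transition matrices
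through Racah polynomials. Those applications have not been treated here.

\end{document}
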